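\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]
\DeclareMathOperator{\diam}{diam}
\newcommand{\td}{\tilde d}
\setlist{itemsep=0mm, topsep=1mm}

\title{Covering Planar Graphs by Two Trees with Near-Optimal Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tree cover of stretch $\alpha$} for an edge-weighted graph is a set of trees that never shrink distances, such that each distance is preserved up to a factor of $\alpha$ by at least one of them. For $n$-vertex planar graphs, the best possible stretch is $\Theta(n)$ with one tree and $O(1)$ with three. For two trees, Le, Pham, Than and Tran recently proved a lower bound of $\Omega(n^{1/5})$. The best known upper bound has been $\tilde O(\sqrt n)$, which holds for all metrics and is tight already for toroidal grids.

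We determine the optimal stretch up to a polylogarithmic factor. Our main result is that every weighted planar graph is covered by two trees with stretch $\tilde O(n^{1/4})$. A short construction shows that stretch $\Omega(n^{1/4})$ is sometimes necessary. The main tool in the upper bound is a spanning tree of a refinement of the graph, chosen so that every small ball is connected by a subtree of small diameter either in this tree or in its planar dual.
\end{abstract}

\section{Introduction}

A \emph{tree cover} represents the distances of a graph by a small number of trees. Many distance problems are easy on a tree, and a cover transfers their solutions to the graph: the number of trees governs the cost and the stretch governs the accuracy. Routing schemes and distance oracles are the standard examples \cite{AP92,GKR01,MN07}.

\begin{definition}
Let $G$ be a connected graph with vertex set $V$, positive edge lengths and shortest-path metric $d$. An edge-weighted tree $T$ whose vertex set contains $V$ is \emph{dominating} if $d_T(x,y)\ge d(x,y)$ for all $x,y\in V$. A \emph{tree cover of stretch $\alpha$} is a set $\mathcal T$ of dominating trees such that
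\[
\min_{T\in\mathcal T} d_T(x,y)\le \alpha\cdot d(x,y)\qquad\text{for all }x,y\in V.
\]
\end{definition}

Much of the literature fixes the stretch and minimizes the number of trees. For stretch $1+\epsilon$, a number of trees independent of $n=|V|$ suffices in Euclidean spaces of fixed dimension \cite{ADMSS95}, in doubling metrics \cite{BFN22} and in planar graphs \cite{CCLMST23}.

\paragraph{A fixed number of trees.}
One can instead fix the number of trees and ask for the best stretch. With one tree the answer is $\Theta(n)$, and the cycle is a worst case \cite{RR98}. Bartal, Fandina and Neiman \cite{BFN22} showed that $k$ trees cover any metric with stretch $\tilde O(n^{1/k})$. For large $k$ the correct exponent is now known to be $\Theta(1/k^2)$ \cite{CHTX26,PPT26}. For $k=2$, Chen, Tan and Xu \cite{CTX26a} proved that the toroidal grid requires stretch $\Omega(\sqrt n)$, so the bound of \cite{BFN22} is essentially tight already in genus one.

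The Euclidean plane behaves very differently: two trees give constant stretch \cite{LMSZ25,BKT25,CTX26a}. More generally, exactly $d$ trees are needed for constant stretch in $\mathbb R^d$; see \cite{CTX26b} and the concurrent work cited there.

For planar graphs, Le, Pham, Than and Tran \cite{LPTT26} showed that three trees give constant stretch, while two trees may require stretch $\Omega(n^{1/5})$. Thus two is the only number of trees for which the optimal stretch in planar graphs is unknown. To our knowledge, no upper bound better than the one for general metrics has been proved in this case.

\begin{question}\label{q:main}
What is the best stretch with which two trees cover every $n$-vertex planar graph? Is it polynomially smaller than $\sqrt n$?
\end{question}

\subsection{Our Contribution}

We show that the answer to Question~\ref{q:main} is $n^{1/4}$, up to a polylogarithmic factor. Our main result is the upper bound.

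\begin{theorem}\label{thm:upper}
Every connected $n$-vertex planar graph with positive edge lengths has a cover by two trees with stretch $O(n^{1/4}\log^{13}n)$.
\end{theorem}

The bound does not depend on the aspect ratio. Our trees use Steiner vertices, which can be removed at the cost of a factor of $8$ in the stretch \cite{Gup01}. The trees need not be subgraphs of the input. We have not optimized the power of the logarithm, and we do not address running time.

To show that the exponent is optimal, we include the following strengthening of the lower bound of \cite{LPTT26}.

\begin{theorem}\label{thm:lower}
For every $n\ge2$ there is an edge-weighted $n$-vertex planar graph for which every cover by two trees has stretch $\Omega(n^{1/4})$.
\end{theorem}

\subsection{Proof overview}

Let $q\approx n^{1/4}$. We choose a set $Y$ of $\tilde O(q^2)$ vertices that hits every ball with $q^2$ vertices, and a set $H$ of $\tilde O(q)$ vertices that hits every ball with $q$ points of $Y$. These sets divide the pairs into three ranges.

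A pair that is much closer together than it is to $Y$ lies deep inside a ball with at most $q^2$ vertices. Two ultrametrics cover any metric of this size with stretch $\tilde O(q)$ \cite{MN07,BFN22}, and we use a local version of this fact. At the other extreme, a minimum Steiner tree $\Sigma$ of $H$ has stretch $\tilde O(q)$ between its own points. It serves the pairs whose distance is not much smaller than their distance from $\Sigma$.

Each remaining pair lies in a ball with fewer than $q$ points of $Y$, and here we use planarity. We refine the graph to a fine triangulation and construct a spanning tree $T$, with dual tree $T^*$, such that every such ball is connected in $T$ or in $T^*$ by a subtree whose \emph{diameter} exceeds the radius of the ball by only a polylogarithmic factor. The construction proceeds from small scales to large ones. At each scale it commits some edges to $T$ and some to $T^*$, so that the balls of this scale are served however the other edges are decided.

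A path of small diameter can still be very long. We shorten all paths at once by letting each tree node keep the position of its parent, until that position is far away compared with the distance to $Y$. A path then pays only when it approaches a point of $Y$. By the duality between cuts of one tree and cycles of the other, this happens $O(q)$ times at each scale.

Scale-by-scale guarantees in which one tree serves the pairs cut by the other appear, for the Euclidean plane, in \cite{LMSZ25,BKT25}. The simultaneous geometry of a spanning tree and its dual was studied in \cite{RT06}. Measuring tree paths by diameter is standard in the theory of quasiconformal trees \cite{BM20}, and is used for lower bounds on tree covers in \cite{CTX26b}.

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Tree cover construction}\label{sec:upper}

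We prepare the graph in Section~\ref{sec:prep}, define the trees in Section~\ref{sec:trees} and bound their stretch in Section~\ref{sec:stretch}. The definition relies on two lemmas, which are proved in Sections~\ref{sec:clusters}--\ref{sec:pair}. We use two known theorems.

\begin{theorem}[J{\o}rgensen and Lang \cite{JL22}, building on \cite{FP21}]\label{thm:nagata}
There is an absolute constant $c\ge1$ such that, for every $t>0$, the vertices of any connected edge-weighted planar graph are covered by three families of sets of diameter at most $ct$, where distinct sets of the same family are more than $t$ apart.
\end{theorem}

\begin{theorem}[Mendel and Naor \cite{MN07}]\label{thm:ramsey}
For $\epsilon\in(0,1)$, every $m$-point metric has a subset of size at least $m^{1-\epsilon}$ that embeds into an ultrametric with distortion $O(1/\epsilon)$.
\end{theorem}

We write $B(X,s)$ for the set of vertices at distance at most $s$ from a vertex or vertex set $X$. A vertex set is \emph{connected} if it induces a connected subgraph. The diameter of a subgraph, or of a set of triangles, always means the diameter of its vertex set in the ambient metric. We write $\log$ for $\log_2$.

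\subsection{Preprocessing}\label{sec:prep}

\paragraph{The mesh.}
Assume $n\ge3$, and call the vertices in $V$ \emph{terminals}. By scaling and rounding, which costs a factor of $2$, we make all edge lengths positive even integers. We then triangulate $G$ and set the length of each edge to the distance between its ends.

Let $\eta\le1/100$ be such that $1/\eta$ is a multiple of $4$. It will be taken sufficiently small in Section~\ref{sec:pair}, and no bound depends on it. Subdivide each edge into edges of length $\eta$. Fill each face with a square grid whose outer cycle is the boundary of the face, add one diagonal to each grid cell, and give all new edges length $2\eta$. The result is a plane triangulation $M$, possibly with parallel edges. If two boundary vertices of a grid are joined by $j$ new edges, they are also joined by at most $2j$ boundary edges. Hence distances between terminals are unchanged, and we write $d$ for the metric of $M$. We have the following packing bound.
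\begin{itemize}
\item[(P)] For $0<s\le R$, a ball of radius $R$ contains $O(n(R/s)^2)$ vertices that are pairwise more than $s$ apart.
\end{itemize}
Indeed, the three sides of a face of $G$ are shortest paths, so the ball meets each side within a segment of length $2R$. Its intersection with the grid of this face is therefore covered by four balls of radius $3R$ in the grid's own metric. That metric is within a constant factor of a two-dimensional $\ell_\infty$ metric, and there are $O(n)$ faces.

\paragraph{Two hitting sets.}
Let $q=\lceil n^{1/4}\rceil$. Balls centered at terminals define at most $n^2$ different subsets of $V$. The greedy algorithm therefore finds a set $Y\subseteq V$ of size $O(q^2\log n)$ that hits each such ball with at least $q^2$ terminals. It also finds a nonempty set $H\subseteq V$ of size $O(q\log^2n)$ that hits each such ball with at least $q$ points of $Y$. Let $\Sigma$ be a subtree of $M$ of minimum length containing $H$, and define
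\[
h(v)=1+d(v,\Sigma),\qquad \rho(v)=1+d(v,Y\cup\Sigma).
\]
Both functions are $1$-Lipschitz, and $1\le\rho\le h$.

\begin{claim}\label{clm:nets}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item For $x\in V$, the ball $B(x,\rho(x)/2)$ contains at most $q^2$ terminals.
\item If $Z\subseteq Y$ and $\diam Z<d(Z,\Sigma)$, then $|Z|<q$.
\item $d_\Sigma(u,v)\le2|H|\cdot d(u,v)$ for all vertices $u,v$ of $\Sigma$.
\end{enumerate}
\end{claim}
\begin{proof}
In (a), the ball misses $Y$ if $\rho(x)>2$, and otherwise $x$ is its only terminal. In (b), a ball of radius $\diam Z$ around a point of $Z$ misses $H$. For (c), all leaves of $\Sigma$ are in $H$, so fewer than $2|H|$ of its vertices are in $H$ or have degree at least three. They cut the path from $u$ to $v$ into at most $2|H|$ segments. Replacing any one segment by a shortest $u$--$v$ path keeps $H$ connected, so each segment has length at most $d(u,v)$.
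\end{proof}

\subsection{The two trees}\label{sec:trees}

For a spanning tree $T$ of $M$, the duals of the edges outside $T$ form a spanning tree $T^*$ of the dual graph. Its nodes are the triangles of $M$.

\begin{definition}
A vertex set $Z$ is \emph{$D$-red} if it lies in a subtree of $T$ of diameter at most $D$. It is \emph{$D$-blue} if all triangles incident to $Z$ lie in a subtree of $T^*$ of diameter at most $D$. A path $P$ of $T$ or $T^*$ is \emph{local} if $\diam P\le h(u)/10$ for every vertex $u$ of $P$ (in the case of $T^*$, every vertex of its triangles).
\end{definition}

\begin{lemma}\label{lem:pair}
There are a number $1\le\beta=O(\log^6n)$, a spanning tree $T$ of $M$, and a subtree $T_0\subseteq T$ on which $h\le2$, such that the following hold for every vertex $x$ of $M$.
\begin{enumerate}[label=(\alph*)]
\item If $1\le s\le h(x)/(100\beta)$, then $B(x,s)$ is $\beta s$-red or $\beta s$-blue.
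\item The path in $T$ from $x$ to $T_0$ splits into local paths whose diameters sum to $O(h(x))$.
\end{enumerate}
\end{lemma}

Put $\mu=1000\beta$ and $a(x)=\rho(x)/(400\beta)$.

\begin{lemma}\label{lem:clusters}
There are a number $q\log n\le k=O(q\log n)$, two partitions $\mathcal P_1,\mathcal P_2$ of $V$ into clusters, and an ultrametric $u_C\ge d$ on each cluster $C$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item All values of $u_C$ are at most $2a(x)$, for every $x\in C$.
\item If $x,y\in V$ and $d(x,y)\le a(x)/(8k)$, then some cluster $C$ contains both, and $u_C(x,y)\le4k\cdot d(x,y)$.
\end{enumerate}
\end{lemma}

Let $F$ be the forest obtained from $T$ by deleting the edges of $T_0$, rooted at the vertices of $T_0$. Root $T^*$ arbitrarily. We \emph{locate} each triangle at one of its vertices, and evaluate $d$, $h$ and $\rho$ on nodes of $T^*$ at their locations. Each vertex of $M$ is \emph{represented} in $T$ by itself, and in $T^*$ by a fixed incident triangle.

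\paragraph{New edge weights.}
In both $F$ and $T^*$ we select nodes called \emph{stops}, working downwards from the roots. Let $\phi(v)$ denote the lowest stop among $v$ and its ancestors. Every root is a stop, and a node $v$ with parent $u$ is a stop exactly when $d(\phi(u),v)>\mu\rho(v)$. Thus
\begin{equation}\label{eq:lazy}
d(v,\phi(v))\le\mu\rho(v)\qquad\text{for every node }v.
\end{equation}
Give each edge $uv$ the weight $d(\phi(u),\phi(v))$. Edges of weight zero can be contracted at the end.

The \emph{blue backbone} is $T^*$ with these weights. The \emph{red backbone} consists of $F$ with these weights and a disjoint copy of $\Sigma$ with its original lengths. Each root of $F$ is joined to the copy of a nearest vertex of $\Sigma$ by an edge whose weight is their distance. With $\phi$ the identity on $\Sigma$, the distance between nodes $u,v$ of either backbone is at least $d(\phi(u),\phi(v))$.

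\paragraph{Attaching the terminals.}
For each cluster $C$, pick $z_C\in C$ and realize $u_C$ as a rooted tree with leaf set $C$ and depth at most $a(z_C)$. Join its root to the representative of $z_C$ by an edge of weight $2\mu\rho(z_C)$. We use the red backbone for the clusters of $\mathcal P_1$ and the blue backbone for those of $\mathcal P_2$. The two resulting trees form our cover. The terminals are the leaves of the cluster trees, and all other nodes are Steiner vertices.

\subsection{Stretch analysis}\label{sec:stretch}

The next lemma converts bounds on diameter into bounds on weight. A path is \emph{descending} if it leads from a node to one of its descendants.

\begin{lemma}\label{lem:stops}
Let $v_0,\dots,v_m$ be the stops, in order, on a local descending path $P$ of $F$ or $T^*$. Then $\sum_{i=1}^m d(v_{i-1},v_i)=O(q\cdot\diam P)$.
\end{lemma}
\begin{proof}
Write $\Delta=\diam P$ and $t_i=d(v_{i-1},v_i)$. For $i\ge1$ we have $\mu\rho(v_i)<t_i\le\Delta\le h(v_i)/10$. In particular $\rho(v_i)<h(v_i)$, so there is $y_i\in Y$ with
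\begin{equation}\label{eq:yi}
1+d(v_i,y_i)=\rho(v_i)<t_i/\mu.
\end{equation}
The set $Y_P=\{y_1,\dots,y_m\}$ has diameter at most $2\Delta$ and distance at least $9\Delta$ from $\Sigma$. By Claim~\ref{clm:nets}(b), $|Y_P|<q$.

Fix $t\le\Delta$ and consider the indices $i$ with $t/2<t_i\le t$. We show that there are $O(q)$ of them; summing over $t=\Delta,\Delta/2,\dots$ then proves the lemma. For each of these indices, $1\le t/\mu\le h(y_i)/(100\beta)$. By Lemma~\ref{lem:pair}(a), the ball $B_i=B(y_i,t/\mu)$ is $(t/1000)$-red or $(t/1000)$-blue. By \eqref{eq:yi} it contains $v_i$, or all vertices of $v_i$ if $v_i$ is a triangle. Let $U\in\{T,T^*\}$ be the tree containing $P$. Call $i$ \emph{direct} if $B_i$ has such a subtree of diameter at most $t/1000$ in $U$, and \emph{opposite} otherwise.

Suppose that $i<j$ are direct and $y_i=y_j$. Then one subtree of $U$ of diameter at most $t/1000$ contains $v_i$ and $v_j$, and hence also $v_{j-1}$. This contradicts $t_j>t/2$. So there are fewer than $q$ direct indices.

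Let $i$ be opposite, and let $e_i$ be the edge from $v_i$ to its parent. The cut between the two sides of $U-e_i$ is dual to a cycle, which consists of the dual of $e_i$ and a path in the other tree. The ends of this path are triangles incident to $B_i$ if $U=T$, and vertices of $B_i$ if $U=T^*$. In both cases the whole cycle lies within $t/1000$ of $v_i$. Assign each vertex of $M$ to the side of its representative. A path in $M$ between the two sides must meet a vertex of the cycle, or of one of its triangles. Therefore
\begin{equation}\label{eq:cut}
d(v,y)\ge d(v,v_i)-t/1000\quad\text{if the node $v$ and the vertex $y$ are on different sides of $e_i$.}
\end{equation}

For consecutive opposite indices $i<j$, their \emph{layer} is the component of $U-e_i-e_j$ that contains $v_i,\dots,v_{j-1}$. The layers are disjoint. Call a layer \emph{empty} if it contains no representative of a point of $Y_P$.

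We claim that $d(v_i,v_j)>t/10$ if the layer of $i<j$ is empty. Suppose not, and choose $l\in\{i,\dots,j\}$ to maximize $R=d(v_i,v_l)$. Then $R\ge t_j-t/10>2t/5$, so $i<l<j$. The node $v_l$ is in the layer and $y_l$ is not. Applying \eqref{eq:cut} to $e_i$ or $e_j$ gives $d(v_l,y_l)\ge R-t/10-t/1000>R/2$. But \eqref{eq:yi} gives $d(v_l,y_l)<t_l/\mu\le2R/\mu$, a contradiction.

Now suppose that $i<j<l$ are consecutive opposite indices and both of their layers are empty. Then $e_i$ or $e_l$ separates $v_j$ from $y_j$. By the claim and \eqref{eq:cut}, $d(v_j,y_j)>t/10-t/1000$, which contradicts \eqref{eq:yi}. So no two consecutive layers are empty. Fewer than $q$ layers are nonempty, and hence there are $O(q)$ opposite indices.
\end{proof}

\begin{lemma}\label{lem:backbone}
Let $x\in V$ and $s\ge1$. In one of the two backbones, the distances between the representatives of the vertices of $B(x,s)$ are all $O(\beta\rho(x))$ if $s\le\rho(x)/(100\beta)$, and all $O((\beta+q\log^2n)\beta s)$ otherwise.
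\end{lemma}
\begin{proof}
Suppose first that $s\le h(x)/(100\beta)$. By Lemma~\ref{lem:pair}(a), the representatives lie in a subtree of $T$ or $T^*$ of diameter at most $\beta s\le h(x)/100$. All paths in this subtree are local. In the red case it avoids $T_0$, and so lies in $F$. Each of its paths consists of at most two descending paths, so it suffices to bound the weight of a descending path $P$ in it, with top node $u$.

By \eqref{eq:lazy}, the edge entering the first stop below $u$ has weight at most $\mu\rho(u)+\beta s=O(\beta\rho(x)+\beta^2s)$. By Lemma~\ref{lem:stops}, the other edges have total weight $O(q\beta s)$. This gives the required bound when $s>\rho(x)/(100\beta)$. When $s\le\rho(x)/(100\beta)$, we have $\mu\rho(v)>\beta s$ on $P$, so $P$ has at most one stop. The other edges then have weight zero, and the total is $O(\beta\rho(x))$.

Suppose now that $s>h(x)/(100\beta)$, so that also $s>\rho(x)/(100\beta)$. We use the red backbone. Each $y\in B(x,s)$ has $h(y)=O(\beta s)$. The weight of the path from $y$ to its root is the sum of the distances between consecutive stops. Split this path into pieces as in Lemma~\ref{lem:pair}(b). Consecutive stops on a common piece contribute $O(qh(y))$ in total, by Lemma~\ref{lem:stops}. For the other consecutive stops, charge their distance to the diameters of the pieces that share an edge with the subpath between them. Each piece is charged at most twice, so these contribute $O(h(y))$. Thus $y$ is at backbone distance $O(q\beta s)$ from a vertex of $\Sigma$ that lies within $O(\beta s)$ of $x$. By Claim~\ref{clm:nets}(c), any two such vertices are at distance $O(|H|\beta s)$ in $\Sigma$.
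\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first check domination. Within a cluster it follows from $u_C\ge d$. Let $x\in C$ and let $v$ be the representative of $z_C$. By \eqref{eq:lazy},
\[
d(x,\phi(v))\le2a(z_C)+2\eta+\mu(\rho(z_C)+2\eta)\le2\mu\rho(z_C),
\]
which is at most the tree distance from $x$ to $v$. Domination between different clusters now follows from the triangle inequality.

Let $x,y$ be distinct terminals and $\delta=d(x,y)\ge2$. If $\delta\le a(x)/(8k)$, the stretch is at most $4k$ by Lemma~\ref{lem:clusters}(b). Otherwise $\rho(x)$ and $\rho(y)$ are $O(\beta k\delta)$. In either tree, the paths from $x$ and $y$ to the backbone then have weight $O(\beta^2k\delta)$. Put $s=2\delta+2a(x)$. The ball $B(x,s)$ contains $z_C$ for every cluster $C$, of either partition, that contains $x$ or $y$. Use the tree given by Lemma~\ref{lem:backbone} for this ball.

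If $s\le\rho(x)/(100\beta)$, the backbone contributes $O(\beta\rho(x))=O(\beta^2k\delta)$. Otherwise $2a(x)<s/2$, so $s\le4\delta$, and the backbone contributes $O((\beta+q\log^2n)\beta\delta)$. In all cases the stretch is $O(n^{1/4}\log^{13}n)$.
\end{proof}

It remains to prove Lemmas~\ref{lem:clusters} and~\ref{lem:pair}.

\subsection{Constructing the clusters}\label{sec:clusters}

We combine ball growing \cite{Awe85} with Theorem~\ref{thm:ramsey}. A \emph{$\delta$-chain} is a sequence of points in which consecutive points are at distance at most $\delta$.

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Let $k$ be a sufficiently large constant times $q\log n$. We first partition $V$ into $V_1$ and $V_2$ with the following property.
\begin{itemize}
\item[(U)] If $z\in V_i$ and $\delta\le a(z)/k$, then every $\delta$-chain in $V_i$ starting at $z$ stays within $k\delta$ of $z$.
\end{itemize}
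While there is an unassigned terminal $x$, let $n_j$ be the number of unassigned terminals in $B(x,j\,a(x)/q)$. Choose $0\le j<q$ with $n_{j+1}\le n^{1/q}n_j$. The $n_{j+1}$ terminals form a \emph{group} with center $x$. By Theorem~\ref{thm:ramsey}, the inner $n_j$ of them contain a subset of size at least $n^{-2/q}n_{j+1}$ that embeds into an ultrametric with distortion $O(q)$. Assign this subset to $V_1$ and the rest of the group to $V_2$. At most a fraction $2\ln n/q$ of the group goes to $V_2$, and its points in $V_1$ are more than $a(x)/q$ from all later groups.

Fix $z$ and $\delta\le a(z)/k$. A group that meets $B(z,a(z))$ has a center $x$ with $a(z)/2\le a(x)\le2a(z)$, and so lies in $B(z,5a(z))\subseteq B(z,\rho(z)/2)$. By Claim~\ref{clm:nets}(a), $B(z,a(z))$ therefore contains at most $2q\ln n$ points of $V_2$. Moreover, its points of $V_1$ from different groups are more than $a(z)/(2q)\ge\delta$ apart. Consider a $\delta$-chain from $z$, for as long as it remains in this ball. In $V_2$ it visits at most $2q\ln n$ distinct points. In $V_1$ it stays in one group, and so within $O(q\delta)$ of $z$ by the ultrametric inequality. In both cases it stays within $k\delta/2\le a(z)/2$ of $z$, and hence never leaves the ball. This proves (U).

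For $i=1,2$, form a graph on $V$ by joining each $x\in V_i$ to every terminal within $a(x)/(8k)$ of it. Let $\mathcal P_i$ consist of the components. On a component $C$, let $u_C(x,y)$ be $4k$ times the least $\delta$ such that $x$ and $y$ are joined by a path with all edges of length at most $\delta$. This is an ultrametric, and (b) holds.

If $C$ is not a singleton, let $z$ be any point of $C\cap V_i$. Every edge with an end in $B(z,a(z))$ has length at most $a(z)/(4k)$, and every edge has an end in $V_i$. So as long as a path from $z$ remains in this ball, its points in $V_i$ form an $a(z)/(2k)$-chain. By (U) they are within $a(z)/2$ of $z$, and the path cannot leave the ball. Hence $C\subseteq B(z,a(z))$, and $u_C\le a(z)\le2a(x)$ for all $x\in C$. This is (a). Finally, suppose that $u_C(x,y)=4k\delta$. The points of $V_i$ on the corresponding path form a $2\delta$-chain. Taking $z$ to be the first of them, (U) gives $d(x,y)\le2k\delta+2\delta\le u_C(x,y)$.
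\end{proof}

\subsection{A separated network}\label{sec:network}

For Lemma~\ref{lem:pair} we use a discrete version of the quasihyperbolic metric \cite{GP76}. Divide the length of each edge $uv$ of $M$ by $\min\{h(u),h(v)\}$, and let $\td$ be the resulting shortest-path metric. Edges still have length at most $2\eta$. Since $h$ is $1$-Lipschitz,
\begin{equation}\label{eq:compare}
\td(u,v)\ge\frac{\min\{d(u,v),h(u)\}}{2h(u)},\qquad\text{and}\qquad \td(u,v)\le\frac{2d(u,v)}{h(u)}\ \text{ if }\ d(u,v)\le \frac{h(u)}2.
\end{equation}
In particular, (P) also holds for $\td$ when $R\le1/10$. \emph{From here to the end of the proof of Lemma~\ref{lem:frame}, all lengths, distances and balls refer to $\td$.}

The next lemma cuts $M$ into small regions by a network whose parts stay apart, except along isolated paths that join two parts.

\begin{lemma}\label{lem:network}
There is a number $1000c\le\Lambda=O(\log^3n)$ such that the following holds whenever $r\ge2\eta$ and $\Lambda r\le1/10$. There are connected vertex sets, called \emph{cores}, and paths of length at most $301r$, called \emph{links}, with these properties.
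\begin{enumerate}[label=(\alph*)]
\item Every core, and every connected set that avoids all cores and links, has diameter at most $\Lambda r$.
\item Distinct cores are more than $20r$ apart, and so are distinct links.
\item Each link $P$ has its ends in two distinct cores $K,K'$ and is more than $20r$ from all other cores. It has subpaths $P_K\supseteq P\cap B(K,20r)$ and $P_{K'}\supseteq P\cap B(K',20r)$ that are more than $20r$ apart.
\end{enumerate}
\end{lemma}

The proof uses the following merging argument twice.

\begin{claim}\label{clm:merge}
If $B(X,\sigma)$ has at most $Q$ components, then there is a set $X'$ with $X\subseteq X'\subseteq B(X,\sigma(1+\log Q))$ whose components are pairwise more than $\sigma$ apart.
\end{claim}
\begin{proof}
Start with $B(X,\sigma)$. While two components are within $\sigma$ of each other, add a shortest path between them. A component that contains $j$ of the initial components always lies in $B(X,\sigma(1+\log j))$. Indeed, the new path is within $\sigma$ of the component with the smaller count, and this count at least doubles.
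\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Let $\kappa$ be a large constant times $\log n$, and put
\[
\tau=200r,\qquad\sigma_2=\kappa\tau,\qquad\sigma_1=\kappa\sigma_2,\qquad t=\kappa\sigma_1,\qquad\Lambda r=5ct.
\]
By (P), a set of diameter at most $\Lambda r$ contains at most $Q=O(n\kappa^6)$ vertices that are pairwise more than $\tau$ apart. We choose the constant so that $\kappa\ge20(10+\log Q)$.

\medskip\noindent\emph{Step 1: blobs, islands and holes.}
Apply Theorem~\ref{thm:nagata} with parameter $t$. Apply Claim~\ref{clm:merge} with $\sigma=\sigma_1$ to each set of the first two families; this enlarges the set by at most $t/20$. Call the resulting components \emph{blobs} for the first family and \emph{islands} for the second. They have diameter at most $1.1ct$. Distinct blobs are more than $\sigma_1$ apart, and so are distinct islands.

For an island $I$, let $X$ be the complement of $B(I,\sigma_1/3)$. Following shortest paths towards $I$ shows that each component of $B(X,\sigma_2)$ contains a vertex of $X$ within $\sigma_1/3+r$ of $I$. So there are at most $Q$ components. Apply Claim~\ref{clm:merge} to $X$ with $\sigma=\sigma_2$, and call the resulting components the \emph{holes} of $I$. They cover $X$, are more than $\sigma_2$ from each other, and are more than $\sigma_1/4$ from $I$.

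\medskip\noindent\emph{Step 2: separating cycles.}
Fix a hole $O$ of $I$ and let $W=\{v:0<\td(v,O)\le\sigma_2/4\}$. This set avoids $I$ and all holes of $I$, so it lies in $B(I,\sigma_1/3)$. We find a cycle $Z$ in $W$ that separates $O$ from $I$ and has the following property.
\begin{itemize}
\item[(C)] If $Z$ is longer than $\tau$, then any $u,v\in Z$ with $\td(u,v)\le40r$ are joined by an arc of $Z$ of length at most $4\td(u,v)$.
\end{itemize}
Fix a dual path from a triangle incident to $I$ to a triangle incident to $O$. Call a closed walk in $W$ \emph{odd} if it crosses this path an odd number of times. Every odd closed walk contains an odd cycle. Since $I$ and $O$ are connected, every odd cycle separates them. Put $g(v)=|\td(v,O)-\sigma_2/8|$, so that $g(v)<\sigma_2/8$ implies $v\in W$.

Consider the triangles that have a vertex in $B(O,\sigma_2/8)$. The edges that lie in exactly one of them form an edge-disjoint union of cycles on which $g\le r$. The dual path crosses this union an odd number of times, so it contains an odd cycle $Z_0$. At most $Q$ balls of radius $\tau$ centered on $Z_0$ cover $Z_0$. Hence a fixed vertex of $Z_0$ can be joined to each vertex of $Z_0$ by a path in $B(Z_0,\tau)$ of length at most $3\tau Q$. Each edge of $Z_0$ forms a closed walk with two of these paths, and these walks sum to $Z_0$ modulo $2$. So there is an odd cycle of length at most $7\tau Q$ on which $g\le2\tau$.

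Let the \emph{cost} of an edge $uv$ be its length times $2^{\max\{g(u),g(v)\}/\tau}$, and let $Z$ be a cheapest odd cycle in $W$. Its cost is at most $28\tau Q$. Suppose that $Z$ is longer than $\tau$, and let $u\in Z$. An arc of length $\ell$ starting at $u$ costs at least $\frac12\,2^{g(u)/\tau}\min\{\ell,\tau\}$. Thus $g(u)\le\tau(6+\log Q)<\sigma_2/8-\tau$, and $B(u,\tau)\subseteq W$. Let $v\in Z$ with $\td(u,v)\le40r=\tau/5$. A shortest $u$--$v$ path lies in $W$ and costs at most $2\cdot2^{g(u)/\tau}\td(u,v)$. It forms an odd closed walk with one of the two arcs between $u$ and $v$, so the other arc costs no more than the path. The length $\ell$ of that arc satisfies $\min\{\ell,\tau\}\le4\td(u,v)<\tau$. This proves (C).

Choose such a cycle for every hole of every island. The cycles have diameter at most $1.2ct$ and are pairwise more than $\sigma_2/2$ apart.

\medskip\noindent\emph{Step 3: cores and links.}
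If a cycle vertex is within $20r$ of a blob, \emph{mark} it with this blob, and join it to the blob by a shortest path, called a \emph{connector}. Consider an arc between consecutive marked vertices that have different marks. It is longer than $\sigma_1-40r$. In each such arc choose as a link a subpath of length between $300r$ and $301r$ whose distance along the arc from both ends exceeds $200r$.

Deleting the interiors of the links cuts the cycles into \emph{pieces}. A piece either carries marks of exactly one blob or is an entire cycle without marks. A core is a blob together with its connectors and the pieces marked with it, or else a cycle without marks.

Cores have diameter at most $4ct$. A connected set that avoids all cores and links avoids all blobs and cycles. If it meets an island $I$, it meets no hole of $I$, and so lies in $B(I,\sigma_1/3)$. Otherwise it is covered by the third family, and so lies in a single set of that family. This proves (a).

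For (b) and (c), note that the blobs and connectors of different cores are more than $\sigma_1-40r$ apart. It remains to consider a vertex $u$ of a cycle $Z$ and a vertex $v$ of a core or link with $\td(u,v)\le20r$. If $Z$ has no link, it is a single piece. If it has a link, it is longer than $\tau$ and (C) applies.

If $v$ is in a blob or one of its connectors, then $Z$ has a vertex marked with this blob within $40r$ of $u$. When $Z$ has a link, the two are joined by an arc of length at most $160r$, which meets no link. So in either case $u$ is in the core of $v$ and on no link. If instead $v$ is on a cycle, this cycle is $Z$. When $Z$ has a link, $u$ and $v$ are joined by an arc of length at most $80r$. Such an arc cannot meet two pieces or two links. This proves (b). It also proves (c), if we let $P_K$ and $P_{K'}$ consist of the vertices within $80r$ along $P$ of the respective ends.
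\end{proof}

\subsection{Constructing the spanning tree}\label{sec:pair}

A \emph{face} of a subgraph $E\subseteq M$ is a maximal set of triangles that is connected in the dual graph without crossing an edge of $E$. Deleting bridges of $E$ does not change its faces. If a spanning tree $T$ is contained in $E$, then each face of $E$ is connected in $T^*$.

\begin{definition}
A \emph{frame of scale $r$} is a pair $A\subseteq E$ of spanning subgraphs of $M$ such that $A$ is a forest, $E$ is connected, and all components of $A$ and all faces of $E$ have diameter at most $r$. A spanning tree $T$ \emph{fits} the frame if $A\subseteq T\subseteq E$.
\end{definition}

Given such a frame, the \emph{hull} $\widehat X$ of a vertex set $X$ is the following subgraph of $E$. Take the boundaries of all faces of $E$ that have a vertex in $X$, and add all components of $A$ that meet these boundaries. Since $E$ is connected and spanning, the boundary of a face is connected and contains all vertices of the face. Thus $\widehat X$ contains $X$, lies in $B(X,2r)$, and is connected if $X$ is. Put $L=5\Lambda$.

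\begin{lemma}\label{lem:frame}
Let $(A,E)$ be a frame of scale $r$, where $r\ge2\eta$ and $Lr\le1/10$. There is a frame $(A',E')$ of scale $Lr$, with $A\subseteq A'\subseteq E'\subseteq E$, such that for every spanning tree that fits it, every ball of radius $r$ is $Lr$-red or $Lr$-blue.
\end{lemma}
\begin{proof}
Take the cores and links of Lemma~\ref{lem:network}, and let $N$ be the union of their hulls. The faces of $N$ have diameter at most $\Lambda r$. Indeed, a face of $E$ with a vertex in a core or link has its whole boundary in $N$, so it is itself a face of $N$. The vertices of any other face of $N$ form a connected set that avoids all cores and links.

For a core or link $X$, let $X^+$ be the hull of $B(X,4r)$. It is connected, lies in $B(X,6r)$, and contains every ball of radius $r$ that meets $\widehat X$.

\medskip\noindent\emph{The forest $A'$.}
Start with $A$, and scan the edges of the following graphs in five rounds:
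\[
\text{(1) all }\widehat K,\qquad\text{(2) all }\widehat{P_K},\qquad\text{(3) all }\widehat P,\qquad\text{(4) all }K^+,\qquad\text{(5) all }P^+.
\]
Here $K$ ranges over cores and $P$ over links. Add a scanned edge unless it closes a cycle or connects two different cores.

The graphs $\widehat K\cup\bigcup_P\widehat{P_K}$ are connected, and they are disjoint for different $K$ by Lemma~\ref{lem:network}(b,c). So after round 2 each is spanned by one component, which we call the \emph{tree of $K$}. This tree contains a spanning tree of $\widehat K$. For a link $P$ between $K$ and $K'$, the connected graph $\widehat P$ meets the trees of these two cores only, so round 3 puts each of its vertices into one of them. At this point the trees of the cores are subgraphs of $N$ and cover all its vertices.

A vertex of $N$ that is in $K^+$ lies in $\widehat K$ or in the hull of a link vertex within $8r$ of $K$. In the latter case it lies in some $\widehat{P_K}$. Hence $K^+$ meets the tree of no other core. The graphs $K^+$ are disjoint, so after round 4 the tree of $K$ contains all vertices of $K^+$. The graphs $P^+$ are also disjoint, and each meets only the trees of the two cores at its ends. After round 5 it is covered by these two trees. Let $A'$ be the resulting forest. Its components have diameter at most $\Lambda r+2\cdot307r\le2\Lambda r$.

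\medskip\noindent\emph{The graph $E'$.}
Two vertices of $N$ in the same component of $A'$ are already joined in $A'\cap N$. Since $A'$ is a forest, no cycle of $N\cup A'$ uses an edge outside $N$. Extend $N\cup A'$ to a connected graph $E'$ by repeatedly adding an edge of $E$ between different components. All edges of $E'$ outside $N$ are bridges, so $E'$ has the same faces as $N$. Thus $(A',E')$ is a frame of scale $Lr$.

\medskip\noindent\emph{The balls.}
Let $T$ fit $(A',E')$ and let $B$ be a ball of radius $r$. If $B$ meets some $\widehat K$, it lies in the tree of $K$ and is $Lr$-red. If $B$ avoids $N$, then, since $B$ is connected, its incident triangles lie in a single face of $N$. This is a face of $E'$, so $B$ is $Lr$-blue.

In the remaining case $B$ meets $\widehat P$ for one link $P$, and it meets the hull of no core or other link. Then $B$ lies in the union of the trees of the two cores $K,K'$ at the ends of $P$. If $T$ has an edge between these trees, $B$ is $Lr$-red. Suppose it has none. Then no edge of $\widehat P$ outside $A'$ is in $T$.

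Let $N_0$ be the union of the hulls of all cores and of all links other than $P$. Obtain $E_0$ from $E'$ by deleting the edges of $\widehat P$ that are not in $A'\cup N_0$. Then $T\subseteq E_0$. Every cycle of $E_0$ lies in $N$. If such a cycle had an edge outside $N_0$, it would contain a path of $A'\cap\widehat P$ with no edges in $N_0$ and with distinct ends in $\widehat K\cup\widehat{K'}$. This is impossible, because the forest $A'$ contains spanning trees of $\widehat K$ and $\widehat{K'}$ and does not connect them. Hence $E_0$ has the same faces as $N_0$.

Since $B$ avoids $N_0$, its incident triangles lie in one face of $N_0$. This face is either a face of $N$ or a union of faces of $N$ that all touch $\widehat P$. Its diameter is at most $3\Lambda r$, and it is connected in $T^*$. So $B$ is $Lr$-blue.
\end{proof}

We now return to the metric $d$, and mention $\td$ explicitly when it is used.

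\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Put $\beta=8L^2$ and $\lambda=1/(2000c)$, and note that $L\ge1/\lambda$. The function $h$ is bounded in terms of $G$ alone. So we can choose $J\ge1$ with $r_0=\lambda/L^J\le1/\max h$, and then take $\eta\le r_0/2$. Put $r_j=r_0L^j$. The edgeless forest and $M$ form a frame of scale $r_0$. Applying Lemma~\ref{lem:frame} repeatedly gives nested frames of scales $r_1,\dots,r_J=\lambda$. Let $(A,E)$ be the last one. A tree that fits it fits all of them.

Every such tree satisfies (a). To see this, put $\tilde s=2s/h(x)$. Then $r_0\le\tilde s\le1/(50\beta)\le r_{J-1}$, so $\tilde s\le r_j\le L\tilde s$ for some $j<J$. By \eqref{eq:compare}, $B(x,s)$ lies in the $\td$-ball of radius $r_j$ around $x$. Lemma~\ref{lem:frame} gives a red or blue subtree for this ball, of $\td$-diameter at most $L^2\tilde s\le1/400$. By \eqref{eq:compare}, its vertices are within $2h(x)L^2\tilde s=4L^2s$ of $x$. Its diameter is therefore at most $\beta s$.

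It remains to choose a fitting tree that satisfies (b). Let $f(v)=\td(v,\Sigma)$. The $\td$-length of an edge $uv$ is at least $|\ln h(u)-\ln h(v)|$. The $\td$-length of a $d$-shortest path from $v$ to $\Sigma$ is a Riemann sum for $\int_1^{h(v)}dz/z$ with steps at most $2\eta$. Hence
\begin{equation}\label{eq:height}
h(v)\le e^{f(v)}\le2h(v).
\end{equation}
Hulls now refer to $(A,E)$. Let $T_0$ be a spanning tree of $\widehat\Sigma$ that contains the components of $A$ in $\widehat\Sigma$. On $T_0$ we have $h\le e^{2\lambda}\le2$. We grow $T_0$ in phases $j=1,2,\dots$, so that after phase $j$ the tree contains all vertices with $f\le j\lambda$. Apply Theorem~\ref{thm:nagata} to $\td$ with $t=10\lambda$. Each phase has three rounds, one for each family.

In a round of phase $j$, do the following for each set $X$ of the family. From each $v\in X$ with $(j-1)\lambda<f(v)\le j\lambda$, follow a $\td$-shortest path towards $\Sigma$ until $f\le(j-1)\lambda$. These paths have $\td$-length at most $2\lambda$ and end in the current tree. Let $G_X$ be the hull of their union. Each component of $G_X$ meets the tree. Grow the tree inside $G_X$, adding one edge and one whole component of $A$ at a time, until it contains all vertices of $G_X$. The graph $G_X$ is within $\td$-distance $4\lambda$ of $X$, so the graphs used in one round are disjoint. The final tree $T$ fits $(A,E)$.

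The path from a vertex added in some round to $T_0$ stays in one graph $G_X$ until it reaches a vertex that was present before this round. So the path from $x$ splits into at most three pieces for each phase $j\le f(x)/\lambda+1$. Each piece has $\td$-diameter at most $(10c+8)\lambda\le1/100$. By \eqref{eq:compare}, its diameter is at most $h(u)/25$ for each of its vertices $u$, so it is local. On a piece from phase $j$ we have $f\le(j+2)\lambda$. By \eqref{eq:height}, the diameters sum to at most
\[
3\sum_{j\le f(x)/\lambda+1}e^{(j+2)\lambda}=O(e^{f(x)})=O(h(x)).\qedhere
\]
\end{proof}

\section{A matching lower bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Topological crossing arguments and the obstruction given by a long cycle are familiar tools for such bounds \cite{RR98,CTX26a}, and the first polynomial bound for planar graphs is that of \cite{LPTT26}. We obtain the exponent $1/4$ from a grid whose cells grow with their distance from its boundary.

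\paragraph{The graph.}
Let $\alpha\ge1$ be an integer, and let $\ell$ be the power of two with $72\alpha<\ell\le144\alpha$. Let $S=[0,\ell]^2$, and let $g(z)$ be $1$ plus the Euclidean distance from $z$ to $\partial S$. Starting with $S$, split a cell into four equal squares whenever its side exceeds $1/(24\alpha)$ times the minimum of $g$ on it. The corners and sides of the final cells form a plane graph with Euclidean edge lengths. Add an \emph{apex}, joined by an edge of length $1$ to each vertex on $\partial S$. We call the result a \emph{gadget}. Its \emph{rim} consists of the apex and the vertices on $\partial S$.

A final cell of side $s$ has $s>1/(48\alpha)$ and lies within $O(\alpha s)$ of $\partial S$. So there are $O(\ell\alpha/s)$ cells of side $s$, and a gadget has $O(\alpha^3)$ vertices. Let $G$ consist of $60\alpha$ gadgets whose apices $p_1,\dots,p_{60\alpha}$ are joined in a cycle by edges of length $1$. This graph is planar and has $O(\alpha^4)$ vertices.

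Suppose that $T_1,T_2$ cover $G$ with stretch $\alpha$. We view their edges as line segments, and derive a contradiction.

\begin{claim}\label{clm:diam}
A vertex set of diameter at most $D$ in $G$ has diameter at most $3\alpha D$ in $T_1$ or in $T_2$.
\end{claim}
\begin{proof}
Suppose the set contains $x,y$ with $d_{T_1}(x,y)>3\alpha D$. Then $d_{T_2}(x,y)\le\alpha D$. Every other point of the set is more than $\alpha D$ from one of $x,y$ in $T_1$, and so is within $\alpha D$ of it in $T_2$.
\end{proof}

\begin{lemma}\label{lem:rim}
The rim of each gadget has diameter greater than $9\alpha$ in $T_1$ or in $T_2$.
\end{lemma}
\begin{proof}
A path between grid vertices $u,v$ through the apex has length at least $g(u)+g(v)$. By domination, for $i=1,2$,
\begin{equation}\label{eq:flat}
d_{T_i}(u,v)<g(u)+g(v)\quad\Longrightarrow\quad\|u-v\|\le d_{T_i}(u,v).
\end{equation}
The vertices on a cell of side $s$ have diameter at most $2s$ in $G$. By Claim~\ref{clm:diam}, we can color the cell with a tree in which they have diameter at most $6\alpha s$. This is at most $g/4$ everywhere on the cell. By the Hex theorem, a chain of intersecting cells of one color $T$ joins two opposite sides of $S$. Intersecting cells share a vertex. So there are vertices $x_0,\dots,x_m$, with $x_0$ and $x_m$ on opposite sides, such that $d_T(x_j,x_{j+1})\le g(x_j)/4$ for all $j<m$.

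Let $J$ be the path from $x_0$ to $x_m$ in $T$. For each $j$ with $d_T(x_j,J)\le g(x_j)/4$, let $J_j$ be the interval of points of $J$ within $g(x_j)/2$ of $x_j$. These intervals cover $J$, since the tree paths between consecutive $x_j$ do. No $J_j$ is all of $J$, as \eqref{eq:flat} would then give $\ell\le g(x_j)\le1+\ell/2$. Hence $J_j$ has length at least $g(x_j)/4$.

Take a minimal subcover, ordered along $J$. Each point lies in at most two of its intervals, so $\sum g(x_j)\le8d_T(x_0,x_m)$, where the sum is over the subcover. Consecutive intervals $J_i,J_j$ intersect, so $\|x_i-x_j\|\le(g(x_i)+g(x_j))/2$ by \eqref{eq:flat}. The first interval contains $x_0$ and the last contains $x_m$. Applying \eqref{eq:flat} at these two ends as well gives
\[
\ell\le\|x_0-x_m\|\le\sum g(x_j)\le8d_T(x_0,x_m).
\]
Thus $d_T(x_0,x_m)>9\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
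The union of two consecutive rims has diameter at most $3$ in $G$. By Claim~\ref{clm:diam}, it has diameter at most $9\alpha$ in one of the trees. By Lemma~\ref{lem:rim}, two such unions that share a rim must use the same tree. So a single tree $T$ satisfies $d_T(p_j,p_{j+1})\le9\alpha$ around the whole cycle.

Split the cycle into three arcs of length $20\alpha$. The three subtrees of $T$ spanned by their apices intersect pairwise, and therefore have a common point. Each arc has an apex within $9\alpha/2$ of this point. By domination, these three apices are pairwise within $9\alpha$ in $G$. But a path of length $18\alpha$ in the cycle cannot meet all three arcs.

Hence $G$ has no cover by two trees with stretch $\alpha$. For large $n$, take the largest $\alpha$ for which $G$ has at most $n$ vertices, and add pendant vertices to reach exactly $n$. Then $\alpha=\Omega(n^{1/4})$.
\end{proof}

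\end{document}
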